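\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\To}{\longrightarrow}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short proof of the discriminant formula for reflection Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Zhu's theorem that the discriminant of an Artin-Schelter regular domain over the central invariant ring of a reflection Hopf algebra is a power of the Jacobian. The proof computes with one explicit linear form, the coefficient of the Jacobian.
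\end{abstract}

\maketitle

\section*{Introduction}

The discriminant of a noncommutative algebra over a central subalgebra carries information about automorphisms \cite{CPWZ} and cancellation \cite{BZ}, so closed formulas for it are of interest. Invariant theory is one source of such formulas. Gaddis, Kirkman and Moore \cite{GKM} studied the discriminant of a polynomial ring over the invariants of a reflection group. Kirkman and Zhang \cite{KZ} attached to the action of a reflection Hopf algebra $H$ on an algebra $A$ a Jacobian $\jj_{A,H}$, a reflection arrangement $\fa_{A,H}$ and a discriminant $\delta_{A,H}$. For duals of group algebras with central invariants, they showed that $\delta_{A,H}$ and the discriminant of $A$ over $A^H$ have the same radical.

In this note $\kk$ is any field of characteristic zero, and $H$ is a finite-dimensional semisimple Hopf algebra over $\kk$ with counit $\varepsilon$, antipode $S$ and coproduct $\Delta(h)=\sum h_1\otimes h_2$. We let $A$ be a Noetherian connected graded Artin-Schelter (AS) regular domain which is a left $H$-module algebra, the action being homogeneous and inner faithful. One says that $H$ acts as a {\it reflection Hopf algebra} when $A^H$ is AS regular too \cite[Definition 3.2]{KKZ2}. Our purpose is to give a simpler proof of the following theorem of Zhu \cite[Theorem 0.2]{Zhu}.

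\begin{thm}[Theorem \ref{main}]\label{intro-1}
Let $H$ act on $A$ as a reflection Hopf algebra, with $R=A^H$ central in $A$, and let $n$ be the rank of $A$ over $R$. Then
$$d(A,R;\tr)=_{\kk^\times}\jj_{A,H}^{\,n}\qquad\text{and}\qquad \sqrt{(\delta_{A,H})}=\sqrt{(d(A,R;\tr))}.$$
\end{thm}

The proof in \cite{Zhu}, which is the only one we know in this generality, first obtains a Frobenius form on $A$ from the theory of rigid dualizing complexes. It then finds the action of $H$ on that form by a spectral sequence, and identifies the different with $\jj_{A,H}$ by the degree formula of \cite[Corollary 2.5]{KZ}. The statement about radicals uses the divisibility theorem \cite[Theorem 3.8]{KZ}.

None of these four tools is needed if one starts from the Jacobian instead. Write $\jj=\jj_{A,H}$, and let $\theta(a)\in R$ be the coefficient of $\jj$ in the isotypic decomposition of $a\in A$. Then $\tr(a)=n\,\theta(\jj a)$, because both sides are $n$ times the Reynolds operator. The form $\theta(ab)$ has unit determinant, because $\jj$ spans the socle of $A/R_{>0}A$. So the discriminant is a scalar times the determinant of multiplication by $\jj$, and that determinant is $\pm\jj^n$. The only homological tool is the long exact sequence of $\Ext$.

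We keep from \cite{Zhu} the idea of writing the discriminant as the norm of a different, the invariance of the trace, and the use of a minimal polynomial to compute the norm. Lemma \ref{socle} corresponds to \cite[Lemma 4.1]{Zhu}, and we prove it by the classical argument of Rees (see \cite[Lemma 1.2.4]{BH}). The form $\theta$ is modelled on the commutative case. There it is antisymmetrization followed by division by the Jacobian, as in Demazure's work \cite{Dem} (see \cite{EJY} for complex reflection groups), and the Jacobian is known to span the socle of the coinvariants (see \cite{Sm}).

The formula for the smash product \cite[Theorem 0.3]{Zhu} also follows, without Hopf Galois theory.

\begin{thm}[Theorem \ref{smash}]\label{intro-2}
In the situation of Theorem \ref{intro-1}, put $m=\dim_\kk H$. Then $d(A\#H,R;\tr)=_{\kk^\times}\jj_{A,H}^{\,nm}$.
\end{thm}

Section \ref{sec1} fixes notation and lists the standard facts that we quote. Section \ref{sec2} recalls the Jacobian and locates it in the socle. Theorems \ref{intro-1} and \ref{intro-2} are proved in Sections \ref{sec3} and \ref{sec4}, respectively.

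\section{Preliminaries}\label{sec1}

From now on the hypotheses of Theorem \ref{intro-1} are in force. Modules are left modules, and $x=_{\kk^\times}y$ means that $x\in\kk^\times y$. We quote two standard facts, the first of which is already needed to state the theorem.
\begin{enumerate}
\item[(F1)] The ring $R$ is a polynomial ring $\kk[f_1,\dots,f_r]$ on homogeneous elements of positive degree, since it is commutative and AS regular. The $R$-module $A$ is graded free of finite rank \cite[Lemma 3.3]{KKZ2}, \cite[Theorem 4.4.2]{Mon}.
\item[(F2)] The antipode of a semisimple Hopf algebra in characteristic zero satisfies $S^2=\id$ \cite{LR1,LR2}. Hence $\sum S(h_2)h_1=\varepsilon(h)1$ for $h\in H$.
\end{enumerate}

\subsection{Trace and discriminant}
Fix a homogeneous $R$-basis $x_1,\dots,x_n$ of $A$, and let $\Tr$ be the matrix trace on $\End_R(A)$. For $a\in A$, denote left multiplication by $a_L$. The Hattori-Stallings trace and the {\it discriminant} of $A$ over $R$ are
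$$\tr(a)=\Tr(a_L),\qquad d(A,R;\tr)=\det[\tr(x_ix_k)]_{i,k=1}^n.$$
A change of basis multiplies the discriminant by an element of $R^\times=\kk^\times$. The same definitions apply to any $R$-algebra that is free of finite rank.

\subsection{Semi-invariants}
The characters of $H$, that is, the algebra maps $\chi:H\to\kk$, are the group-like elements of $H^*$. They form a finite group with identity $\varepsilon$ and inverse $\chi^{-1}=\chi S$. For an $H$-module $M$, put
$$M^\chi=\{x\in M\mid h\cdot x=\chi(h)x\text{ for all }h\in H\}.$$
Since $H$ is semisimple, it has an idempotent $e_\chi$ with $he_\chi=e_\chi h=\chi(h)e_\chi$ for all $h$, which projects every $M$ onto $M^\chi$. In particular $t:=e_\varepsilon$ projects $A$ onto $R$; this is the Reynolds operator. The action of $H$ on $A$ is $R$-linear, the sum of the $A^\chi$ is direct, and $A^\chi A^\psi\subseteq A^{\chi\psi}$.

\begin{lem}[cf. {\cite[Lemma 1.5]{KZ}}]\label{rank-one}
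If $A^\chi\neq0$, then $A^\chi$ is a graded free $R$-module of rank one, and $A^{\chi^{-1}}\neq0$.
\end{lem}
\begin{proof}
As a graded direct summand of $A$, the module $A^\chi$ is graded free. Take $0\ne b\in A^\chi$ and let $s$ be the order of $\chi$. Then $0\neq b^{s-1}\in A^{\chi^{-1}}$, and multiplication by $b^{s-1}$ embeds $A^\chi$ into $R$.
\end{proof}

\section{Reflection Hopf algebras}\label{sec2}

\subsection{Homological determinant}
Let $P$ be a projective resolution of $\kk=A/A_{>0}$ over $A\#H$. It is also a projective resolution over $A$. For an $A\#H$-module $N$, the rule
$$(h\cdot\varphi)(p)=\sum h_2\cdot\varphi(S^{-1}(h_1)\cdot p)$$
makes $\Hom_A(P,N)$ a complex of $H$-modules, exact and functorial in $N$. Thus the spaces $E^q(N):=\Ext^q_A(\kk,N)$ are $H$-modules, and their long exact sequences are $H$-linear. In degree zero we get the $H$-submodule
$$E^0(N)=\soc N:=\{x\in N\mid A_{>0}x=0\}$$
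of $N$. We put $E^q=0$ for $q<0$.

By the AS condition, $E^q(A)$ is nonzero for exactly one $q$, and for that $q$ it is one-dimensional. Let $\eta$ be the character by which $H$ acts on it. The {\it homological determinant} is $\hdet=\eta S$; see \cite{KKZ} and \cite[Section 3.1]{Zhu}. So $\eta=\hdet^{-1}$.

Put $\bar A=A/R_{>0}A$. It is a graded $H$-module algebra with $\kk$-basis $\bar x_1,\dots,\bar x_n$.

\begin{lem}\label{socle}
The space $\soc\bar A$ is one-dimensional, and $H$ acts on it by $\eta$.
\end{lem}
\begin{proof}
Let $N_0=A$ and $N_i=A/(f_1A+\dots+f_iA)$. Since $A$ is free over $R$ and $f_i$ is central and invariant,
$$0\To N_{i-1}\xrightarrow{\ f_i\ }N_{i-1}\To N_i\To0$$
is an exact sequence of $A\#H$-modules. The central element $f_i$ kills $\kk$, so it induces zero on every $E^q(N_{i-1})$. We obtain exact sequences of $H$-modules
$$0\To E^q(N_{i-1})\To E^q(N_i)\To E^{q+1}(N_{i-1})\To0\qquad(q\in\mathbb Z).$$
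Hence the first nonzero $E^q(N_i)$ occurs one degree earlier than the first nonzero $E^q(N_{i-1})$, and is isomorphic to it as an $H$-module. For $N_0=A$ this module is one-dimensional with character $\eta$. For $N_r=\bar A$ it is $E^0(\bar A)=\soc\bar A$, since the socle contains the top graded piece of $\bar A$.
\end{proof}

\subsection{The Jacobian and the reflection arrangement}
By Lemma \ref{socle}, $e_\eta\cdot\bar A\neq0$, so $A^\eta=e_\eta\cdot A\neq0$. Lemma \ref{rank-one} therefore shows that the following elements exist and are unique up to scalars.

\begin{defn}[{\cite[Definition 0.3]{KZ}}]
The {\it Jacobian} $\jj=\jj_{A,H}$ and the {\it reflection arrangement} $\fa=\fa_{A,H}$ are homogeneous elements such that
$$A^{\eta}=R\jj,\qquad A^{\eta^{-1}}=R\fa.$$
The {\it discriminant of the action} is $\delta=\delta_{A,H}=\fa\jj\in R$.
\end{defn}

Since $\delta$ is central, $\fa(\jj\fa)=\fa(\fa\jj)$, and so $\jj\fa=\fa\jj$. Moreover, $\bar A^\eta=e_\eta\cdot\bar A$ is the image of $R\jj$, which is $\kk\bar\jj$. Lemma \ref{socle} now gives
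\begin{equation}\label{soc-j}
\soc\bar A=\kk\bar\jj\neq0.
\end{equation}

\section{Discriminant of a reflection Hopf algebra}\label{sec3}

Define $\theta:A\to R$ by
$$e_\eta\cdot a=\theta(a)\,\jj.$$
This map is $R$-linear and homogeneous of degree $-\deg\jj$. It satisfies $\theta(\jj)=1$ and $\theta(h\cdot a)=\eta(h)\theta(a)$ for $h\in H$, $a\in A$.

\begin{lem}\label{unit}
The matrix $G=[\theta(x_ix_k)]$ has determinant in $\kk^\times$.
\end{lem}
\begin{proof}
Modulo $R_{>0}$, the map $\theta$ becomes a linear form $\bar\theta:\bar A\to\kk$, and $G$ becomes the matrix of the bilinear form $\bar\theta(ab)$. Let $0\neq b\in\bar A$. As $A_{>0}$ acts nilpotently on $\bar A$, the left ideal $\bar Ab$ meets the socle nontrivially. By \eqref{soc-j} it contains $\bar\jj$, and $\bar\theta(\bar\jj)=1$. So the bilinear form is nondegenerate, which means that $\det G$ has a nonzero constant term. But $\det G$ is homogeneous, because $\theta(x_ix_k)$ is homogeneous of degree $\deg x_i+\deg x_k-\deg\jj$.
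\end{proof}

\begin{lem}\label{trace}
For all $a\in A$ and $h\in H$,
$$\tr(h\cdot a)=\varepsilon(h)\tr(a)\qquad\text{and}\qquad\tr(a)=n\,(t\cdot a)=n\,\theta(\jj a).$$
\end{lem}
\begin{proof}
In $\End_R(A)$ we have $(h\cdot a)_L=\sum h_1\circ a_L\circ S(h_2)$. Hence, by (F2),
$$\tr(h\cdot a)=\Tr\Big(\sum S(h_2)h_1\circ a_L\Big)=\varepsilon(h)\tr(a).$$
Next, $\jj\in A^\eta$ gives $\jj\,(h\cdot a)=\sum\eta^{-1}(h_1)\,h_2\cdot(\jj a)$, so
$$\theta(\jj\,(h\cdot a))=\sum\eta^{-1}(h_1)\eta(h_2)\,\theta(\jj a)=\varepsilon(h)\,\theta(\jj a).$$
Take $h=t$ in both identities. Since $\varepsilon(t)=1$ and $t\cdot a\in R$, we get $\tr(a)=\tr(t\cdot a)=n\,(t\cdot a)$ and $\theta(\jj a)=\theta(\jj\,(t\cdot a))=t\cdot a$.
\end{proof}

\begin{lem}\label{norm}
The order $s$ of $\eta$ divides $n$, and $\det(\jj_L)=\pm\jj^n$.
\end{lem}
\begin{proof}
Let $K$ be the fraction field of $R$. We have $\jj^s\in R$. The elements $1,\jj,\dots,\jj^{s-1}$ are nonzero and belong to distinct characters, so they are linearly independent over $R$. Thus $F=K[\jj]$ is a commutative subalgebra of dimension $s$ of the domain $A\otimes_RK$, and hence a field. In the basis $1,\jj,\dots,\jj^{s-1}$ of $F$, multiplication by $\jj$ has determinant $(-1)^{s-1}\jj^s$. As a left $F$-vector space, $A\otimes_RK$ is a direct sum of $n/s$ copies of $F$. Both claims follow.
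\end{proof}

\begin{thm}\label{main}
We have $d(A,R;\tr)=_{\kk^\times}\jj^n$ and $\sqrt{(\delta)}=\sqrt{(d(A,R;\tr))}$.
\end{thm}
\begin{proof}
Write $\jj x_i=\sum_l J_{il}x_l$ with $J_{il}\in R$. By Lemma \ref{trace},
$$\tr(x_ix_k)=n\,\theta(\jj x_ix_k)=n\sum_lJ_{il}\,\theta(x_lx_k),$$
that is, $[\tr(x_ix_k)]=nJG$. By Lemmas \ref{unit} and \ref{norm},
$$d(A,R;\tr)=n^n\det(J)\det(G)=_{\kk^\times}\jj^n.$$

Since $\eta^n=\varepsilon$, we have $\jj^{n-1}\in A^{\eta^{-1}}=R\fa$ and $\fa^n\in R$. Therefore $\jj^n\in R\delta$ and $\delta^n=\fa^n\jj^n\in R\jj^n$. So $(\delta)^n\subseteq(\jj^n)\subseteq(\delta)$, whether the ideals are formed in $R$ or in $A$, and the radicals agree.
\end{proof}

\begin{rk}
Inner faithfulness was not used, and regularity entered only through (F1) and the Gorenstein condition on $\Ext_A(\kk,A)$. The theorem therefore holds for a homogeneous action of $H$ on any AS Gorenstein domain $A$ such that $A^H$ is central and satisfies (F1).
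\end{rk}

\begin{ex}
Let $W\subset\mathrm{GL}(V)$ be a finite reflection group acting on the symmetric algebra $A$ of $V$. Here $n=|W|$, $\hdet=\det$, and $\jj$ is the Jacobian determinant of a set of basic invariants. The form used above is
$$\theta(a)=\frac{1}{|W|\,\jj}\sum_{w\in W}\det(w)\,w(a),$$
and Lemma \ref{trace} is the familiar formula $\tr(a)=\sum_w w(a)$. For the symmetric group permuting $y_1,\dots,y_N$, the discriminant is $\prod_{i<k}(y_i-y_k)^{N!}$ up to a scalar. This is the answer to \cite[Question 4.7]{GKM} found by Liu and Du; see \cite[Section 4]{Zhu}.
\end{ex}

\section{Discriminant of the smash product}\label{sec4}

The ring $R$ is central in $B=A\#H$. For group algebras, the discriminant of $B$ is computed in \cite[Section 5]{GKM} by writing the trace form as a Kronecker product. Lemma \ref{trace} lets us do the same for $H$.

\begin{thm}\label{smash}
If $m=\dim_\kk H$, then $d(A\#H,R;\tr)=_{\kk^\times}\jj^{nm}$.
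\end{thm}
\begin{proof}
Let $u_1,\dots,u_m$ be a basis of $H$, and let $\tau$ be the trace of the left regular representation of $H$. In $B$ we have $ah=\sum h_2\,(S^{-1}(h_1)\cdot a)$, and both $\{u_px_i\}$ and $\{x_ku_q\}$ are $R$-bases of $B$. Define $v_{qp}\in H$ by
$$\sum (u_p)_2\otimes S^{-1}((u_p)_1)=\sum_q u_q\otimes v_{qp}.$$
Applying $\id\otimes\varepsilon$ shows that $[\varepsilon(v_{qp})]$ is the identity matrix.

Let $g\in H$ and write $gu_q=\sum_lg_{lq}u_l$ with $g_{lq}\in\kk$. For $a,b\in A$,
$$(ga)(u_pb)=\sum_{q,l}g_{lq}\,u_l\,(v_{qp}\cdot a)\,b.$$
By Lemma \ref{trace}, the trace $\tr_B$ of $B$ over $R$ therefore satisfies
$$\tr_B(ga)=\sum_{p,q}g_{pq}\tr(v_{qp}\cdot a)=\tau(g)\tr(a).$$
It follows that
$$\tr_B(u_px_i\,x_ku_q)=\tr_B(u_qu_p\,x_ix_k)=\tau(u_qu_p)\tr(x_ix_k).$$
The scalar matrix $[\tau(u_qu_p)]$ is invertible, since $H$ is semisimple and $\kk$ has characteristic zero. The two bases of $B$ differ by a matrix with determinant in $\kk^\times$. Taking the determinant of the Kronecker product, we get $d(B,R;\tr)=_{\kk^\times}d(A,R;\tr)^m$, and Theorem \ref{main} completes the proof.
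\end{proof}

\end{document}
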